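# A short proof that constant lists minimize the number of colorings of a hypergraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Qian and Yan proved that, for a connected uniform hypergraph with $m$ edges and $k>(m-1)/\ln(1+\sqrt2)$, the $k$-list assignments with the fewest colorings are exactly the constant ones. We prove this by one induction on the number of edges, using only deletion–contraction and the union bound. The same argument gives the sharper threshold $k\ge m-1$ of Dong and Zhang, with uniqueness for $k\ge m$, and it does not require uniformity.

## 1. Introduction

A *hypergraph* $G=(V,E)$ consists of a finite set $V$ and a set $E$ of subsets of $V$, called edges. We require that each edge has at least two vertices and that no edge contains another. Both conditions are automatic if $G$ is *$r$-uniform* with $r\ge2$, that is, if all edges have size $r$. We write $n=|V|$ and $m=|E|$.

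Let $k$ be a positive integer. A *$k$-assignment* $L$ gives each vertex $v$ a list $L(v)$ of $k$ colors. It is *constant* if all the lists are equal. An *$L$-map* chooses a color from $L(v)$ for every $v$. An *$L$-coloring* is an $L$-map with no monochromatic edge.

Let $P(G,L)$ be the number of $L$-colorings. For constant $L$ this is the chromatic polynomial $P(G,k)$. Let $P_l(G,k)$ be the minimum of $P(G,L)$ over all $k$-assignments.

Our aim is a simple proof of the following theorem.

**Theorem A** (Wang, Qian and Yan [10]). *Let $G$ be a connected $r$-uniform hypergraph with $m$ edges, where $r\ge2$. If $k>(m-1)/\ln(1+\sqrt2)$, then $P_l(G,k)=P(G,k)$, and $P(G,L)>P(G,k)$ for every non-constant $k$-assignment $L$.*

### Previous results

For graphs, Donner [5] proved that $P_l(G,k)=P(G,k)$ for all large $k$, answering a question of Kostochka and Sidorenko. Thomassen [7] showed that $k>n^{10}$ suffices. Wang, Qian and Yan [9] improved this to $k>(m-1)/\ln(1+\sqrt2)$, and Dong and Zhang [2] to $k\ge m-1$. Recently Zhang and Dong [12] showed that $k\ge23.41\Delta$ suffices for graphs of maximum degree $\Delta\ge3$.

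For general $r$-uniform hypergraphs, the best known threshold is $k\ge m-1$, due to Dong and Zhang [3, 4]. For connected $G$ and $k\ge m-1\ge4$, they prove in [3] that

$$
P(G,L)-P(G,k)\ \ge\ (k-m+1)\,k^{n-r-1}\sum_{e\in E}\Big(k-\Big|\bigcap_{v\in e}L(v)\Big|\Big), \tag{1}
$$

and they treat $m\le4$ separately. Smaller thresholds are known when the intersections of edges are restricted [11].

All these hypergraph proofs follow the plan of [10]. They expand both counts by inclusion–exclusion and cancel terms using Trinks's broken-cycle theorem for hypergraphs [8]. They then bound the number of components of each surviving edge set, estimate products of sizes of list intersections, and control the resulting alternating sum.

### What is new

For a nonempty set $X\subseteq V$, put

$$
L(X)=\bigcap_{v\in X}L(v),\qquad \alpha(X)=k-|L(X)|,\qquad w(X)=\alpha(X)\,k^{\,n-|X|}\ \ge 0 .
$$

Define

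$$
D=P(G,L)-P(G,k),\qquad W=\sum_{e\in E}w(e).
$$

**Theorem 1.** *Let $G$ be a hypergraph with $m$ edges and let $L$ be a $k$-assignment of $G$. If $k\ge m-1$, then*

$$
\Big(1-\frac{m-1}{k}\Big)W\ \le\ D\ \le\ W .
$$

The main contribution is the proof, which relies on no earlier result and uses no subset expansion, broken cycles or series estimates. It has two ideas.

1. After contracting an edge, fill up the list of the new vertex with unused colors, so that all lists again have size $k$.
2. Prove the upper and lower bounds together. The contracted hypergraph enters the recurrence with a minus sign, so each bound supplies what the other needs.

For uniform hypergraphs, the lower bound in Theorem 1 is Dong and Zhang's inequality (1). To my knowledge, the non-uniform case and the upper bound have not been stated before.

## 2. Proof of Theorem 1

Fix $k$ and use induction on $m$. If $m=0$, then $D=W=0$. So let $m\ge1$, fix any edge $e$, and let $d$ be the number of edges disjoint from $e$.

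**Deletion and contraction.** Let $G_1=(V,E\setminus\{e\})$, with the same lists $L$.

To form $G_2$, merge the vertices of $e$ into one new vertex $z$. Each edge $f\ne e$ becomes a set $f'$, where $f'=f$ if $f$ is disjoint from $e$, and $f'=(f\setminus e)\cup\{z\}$ otherwise. We have $|f'|\ge2$ because $f\not\subseteq e$. The edges of $G_2$ are the inclusion-minimal sets among the $f'$. Thus $G_2$ is a hypergraph, and it has a monochromatic edge exactly when some $f'$ is monochromatic.

Give $z$ the list consisting of $L(e)$ and $\alpha(e)$ *new* colors, which occur in no list of $L$. Keep all other lists. This defines a $k$-assignment $L_2$ of $G_2$.

Write $D_1,W_1$ for the values of $D,W$ for $(G_1,L)$. Write $D_2,W_2,w_2$ for the values of $D,W,w$ for $(G_2,L_2)$. Then $W=W_1+w(e)$. Since $G_1$ has $m-1\le k$ edges and $G_2$ has at most that many, induction gives

$$
\Big(1-\frac{m-2}{k}\Big)W_1\le D_1\le W_1,\qquad 0\le D_2\le W_2. \tag{2}
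$$

Let $R$ be the number of $L_2$-colorings of $G_2$ in which $z$ has a new color. The other $L_2$-colorings of $G_2$ correspond bijectively to the $L$-colorings of $G_1$ in which $e$ is monochromatic. Hence

$$
P(G,L)=P(G_1,L)-P(G_2,L_2)+R .
$$

For constant lists there are no new colors, and this reads $P(G,k)=P(G_1,k)-P(G_2,k)$. Subtracting, we get

$$
D=D_1-D_2+R. \tag{3}
$$

**Estimating $R$.** Exactly $\alpha(e)k^{n-|e|}=w(e)$ of the $L_2$-maps give $z$ a new color. In these maps no other vertex has the color of $z$, so no set $f'$ containing $z$ is monochromatic. Each of the $d$ edges disjoint from $e$ is monochromatic in at most $w(e)/k$ of them. By the union bound,

$$
\Big(1-\frac dk\Big)w(e)\le R\le w(e). \tag{4}
$$

**Estimating $W_2$.** Let $f\ne e$ be an edge of $G$. If $f$ is disjoint from $e$, then its lists are unchanged and $G_2$ has fewer vertices than $G$. So $w_2(f')\le w(f)/k$.

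Suppose instead that $e$ and $f$ share a vertex $v$. Then $L(e)$ and $L(f)$ are subsets of the $k$-set $L(v)$, and their intersection is $L(e\cup f)$. Taking complements in $L(v)$ gives $\alpha(e\cup f)\le\alpha(e)+\alpha(f)$. Also $L_2(f')=L(e\cup f)$, because $f'$ contains a vertex other than $z$, whose list has no new colors. Exactly $n-|e\cup f|$ vertices of $G_2$ lie outside $f'$, and $|e\cup f|$ exceeds both $|e|$ and $|f|$. Therefore

$$
w_2(f')=\alpha(e\cup f)\,k^{\,n-|e\cup f|}\le\big(\alpha(e)+\alpha(f)\big)\,k^{\,n-|e\cup f|}\le\frac{w(e)+w(f)}{k}.
$$

This second case occurs for $m-1-d$ edges $f$. Summing over all $f\neq e$ gives

$$
W_2\le\sum_{f\ne e}w_2(f')\le\frac{W_1+(m-1-d)\,w(e)}{k}. \tag{5}
$$

**Conclusion.** By (2), (3) and (4), we have $D\le W_1+w(e)=W$. By (2)–(5),

$$
D\ \ge\ \Big(1-\frac{m-2}{k}\Big)W_1-\frac{W_1+(m-1-d)\,w(e)}{k}+\Big(1-\frac dk\Big)w(e)
\ =\ \Big(1-\frac{m-1}{k}\Big)W .
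$$

This completes the induction. ∎

## 3. Proof of Theorem A

**Corollary 2.** *Let $G$ be a hypergraph with $m$ edges, not necessarily uniform. If $k\ge m-1$, then $P_l(G,k)=P(G,k)$. If $G$ is connected and $k\ge m$, then $P(G,L)>P(G,k)$ for every non-constant $k$-assignment $L$.*

*Proof.* For $k\ge m-1$, Theorem 1 gives $D\ge0$ for every $L$, while a constant $L$ has $D=0$. If $G$ is connected and $L$ is not constant, then some edge $e$ contains two vertices with different lists. So $\alpha(e)>0$, and hence $W>0$. For $k\ge m$, Theorem 1 now gives $D\ge W/k>0$. ∎

Since $0<\ln(1+\sqrt2)<1$, every positive integer $k>(m-1)/\ln(1+\sqrt2)$ satisfies $k\ge m$. Both assertions of Theorem A therefore follow from Corollary 2. ∎

## 4. Remarks

**Sharpness of the inequality.** Let $G$ be a star with $m\geq1$ edges. Give one leaf a list disjoint from $\{1,\dots,k\}$, and give all other vertices the list $\{1,\dots,k\}$. Then $D=k(k-1)^{m-1}$ and $W=k^m$. For fixed $m$,

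$$
D/W=(1-1/k)^{m-1}=1-\frac{m-1}{k}+O(k^{-2}).
$$

So the coefficient $m-1$ in the lower bound of Theorem 1 cannot be reduced. This does not mean that the threshold in Corollary 2 is optimal. We do not recover the thresholds of [11, 12], or the additional lower-order term obtained for graphs in [2].

**Sources of the ideas.** Deletion–contraction with the intersected list $L(e)$ at the contracted vertex is standard. As I recall, it is already used for this problem in [5, 7]. The quantity $\alpha(e)$ and its subadditivity come from [9, 10]; we needed only the case of two edges, proved above. With new colors added, the recurrence for $P(G,L)$ is a list analogue of the deletion–contraction–extraction recurrence that Averbouch, Godlin and Makowsky [1] found for the bivariate chromatic polynomial of Dohmen, Pönitz and Tittmann.
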